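# The fusion rules theorem from a single formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the fusion rules theorem of Frenkel–Zhu and Li, in the full form stated by Liu. A functional on the Frenkel–Zhu bimodule is applied directly to a product of vertex operators. The result is a rational function, and its Laurent coefficients are the matrix coefficients of the required intertwining operator. The proof uses only the module axioms and Cauchy's theorem.

## 1. Introduction

Let $V$ be a vertex operator algebra of CFT type, with Zhu algebra $A(V)$. For $i=1,2,3$, let $M^i=\bigoplus_{n\ge0}M^i(n)$ be an ordinary $V$-module of conformal weight $h_i$. A vector in $M^i(n)$ has degree $n$ and weight $h_i+n$. Vectors are assumed homogeneous whenever their weight or degree appears. Put
$$h=h_1+h_2-h_3,\qquad W=M^1,\qquad U_0=M^2(0),\qquad U_\infty=M^3(0)^*.$$
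The zero modes $o(a)=a(\operatorname{wt}a-1)$ make $U_0$ a left and $U_\infty$ a right $A(V)$-module.

For $a\in V$ and $w\in W$, define $a\circ w$, $a*w$ and $w*a$ as $\operatorname{Res}_x g(x)Y(a,x)w$, where $g(x)$ is, respectively,
$$\frac{(1+x)^{\operatorname{wt}a}}{x^2},\qquad \frac{(1+x)^{\operatorname{wt}a}}{x},\qquad \frac{(1+x)^{\operatorname{wt}a-1}}{x}.$$
The Frenkel–Zhu bimodule is $A(W)=W/\operatorname{span}\{a\circ w\}$, with the two actions $*$. Liu's bimodule $B_h(W)$ is its quotient by the vectors $(L(-1)+L(0)+h_2-h_3)w$.

Write $\bar M(U)$ for the generalized Verma module of $U$, and use a prime for the contragredient. In $\bar M(U_\infty)$, the space $U_\infty$ is regarded as the bottom level of $(M^3)'$. Liu defines a radical quotient $\bar M^2$ of $\bar M(U_0)$, and a module $\bar M^3$ contragredient to a radical quotient of $\bar M(U_\infty)$. We recall these definitions in §5.

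**Theorem** ([Liu23, Theorem 1.1]). *Suppose that $M^2(0)$ and $M^3(0)$ are irreducible $A(V)$-modules. Then*
$$I\binom{\bar M(U_\infty)'}{W\ \ \bar M(U_0)}\ \cong\ I\binom{\bar M^3}{W\ \ \bar M^2}\ \cong\ \mathcal B:=\big(U_\infty\otimes_{A(V)}B_h(W)\otimes_{A(V)}U_0\big)^*.$$
*Both spaces of intertwining operators map isomorphically onto $\mathcal B$ by restriction to the bottom levels.*

### Earlier proofs

Frenkel and Zhu [FZ] stated the formula for irreducible modules, using $A(W)$. Li [Li99] showed that a hypothesis is needed and proved the version for generalized Verma modules. There are three main later approaches.

* Li's second proof [Li01] is short once the regular representation of [Li02] is available. One constructs a subspace $\mathcal D_{P(z)}(W)\subset W^*$, shows that it carries two commuting module structures, and identifies intertwining operators with $V\otimes V$-maps into it. One then identifies its space of lowest-weight vectors with $A(W)^*$.
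* Liu [Liu23] builds correlation functions one point at a time from two recursions, and proves by a long induction that the recursions are consistent. This gives the theorem above, including its middle term. The method is extended to twisted modules in [GLZ1].
* Gao, Liu and Zhu [GLZ2] extend restricted conformal blocks using chiral Lie algebras and Riemann–Roch. Liu [Liu24] gives an algebraic variant on $\mathbb P^1$.

### What is new

The theorem is known; our contribution is the proof. The difficulty is to construct an intertwining operator from a given $f\in\mathcal B$. We show that all its correlation functions, with $w$ placed at the point $1$, can be *defined* by the formula
$$S_f\big(v,(a_1,z_1)\cdots(a_s,z_s),w,u\big)=f\big(v,\;Y(a_1,z_1-1)\cdots Y(a_s,z_s-1)w,\;u\big).\tag{1}$$
Only the given module $W$ appears on the right, so symmetry and operator product expansions are inherited from $W$. A degree count in the variables $(z_i-1)^{-1}$ shows that (1) is rational. Its Laurent coefficients about the origin then give the two radical quotients and the intertwining operator in one step.

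The construction therefore needs no regular representation, no recursion and no chiral Lie algebra. It does not use the irreducibility hypothesis. It also does not use Zhu's theorem that $U$ embeds in $\bar M(U)$.

Several ingredients are borrowed. Re-expanding a rational function of one variable at its other poles is the idea behind [Li01, Li02], and behind the propagation method of [GZ]. Clearing denominators by locality is the rationality argument of [FHL]. Forming a module from words modulo a radical is due to Zhu [Z] and is used in [Liu23].

Section 2 fixes definitions, and §§3–4 contain the proof. Section 5 checks that the quotients constructed in §4 are the ones Liu defines.

## 2. Definitions

### Modules

A *weak module* is a vector space with operators $a(n)$, linear in $a\in V$, such that $\mathbf 1(n)=\delta_{n,-1}$, each vector $q$ satisfies $a(n)q=0$ for $n\gg0$, and the Jacobi identity holds for all $l,m,n\in\mathbb Z$:
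$$\sum_{i\ge0}(-1)^i\binom li\Big[a(m+l-i)\,b(n+i)-(-1)^l\,b(n+l-i)\,a(m+i)\Big]=\sum_{i\ge0}\binom mi\big(a(l+i)b\big)(m+n-i).\tag{2}$$
The case $l=0$ is the commutator formula, and the case $l\gg0$ is locality. Taking $b=\mathbf 1$ gives $Y(L(-1)a,x)=\partial_xY(a,x)$. A *right weak module* is defined in the same way, with the operators written on the right and $p\,a(n)=0$ for $n\ll0$.

We quote two standard facts, which describe the objects in the statement of the theorem.

**(a) Contragredients** ([FHL, §§5.2–5.3]; for weak modules, [Li02, §2]). Put
$$a'(n)=\sum_{j\ge0}\frac{(-1)^{\operatorname{wt}a}}{j!}\,(L(1)^ja)(2\operatorname{wt}a-n-j-2).$$
The substitution $a(n)\mapsto a'(n)$ is an involution, and the rule $a(n)p=p\,a'(n)$ identifies left and right weak modules. For graded $N$, the contragredient $N'$ is the graded dual, with $\langle p,a(n)\eta\rangle=\langle p\,a(n),\eta\rangle$.

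**(b) Generalized Verma modules** ([DLM, Theorem 6.2]). The module $\bar M(U_0)$ is the universal weak module generated by $U_0$ subject to the first line of (3). By (a), $\bar M(U_\infty)$ is the universal right weak module generated by $U_\infty$ subject to the second line.
$$\begin{aligned}a(\operatorname{wt}a-1)u&=o(a)u,& a(n)u&=0\quad(n>\operatorname{wt}a-1),&&u\in U_0,\\ v\,a(\operatorname{wt}a-1)&=v\,o(a),& v\,a(n)&=0\quad(n<\operatorname{wt}a-1),&&v\in U_\infty.\end{aligned}\tag{3}$$

By the commutator formula, both modules are spanned by products of degree-raising modes applied to the generators. They and their quotients are therefore graded by $L(0)$, with weights in $h_2+\mathbb N$ and $h_3+\mathbb N$ respectively.

### Intertwining operators

Let $N_0$ and $N_\infty$ be quotients of $\bar M(U_0)$ and $\bar M(U_\infty)$. Let $\mathcal I(N_\infty,N_0)$ be the space of trilinear forms $\Phi$ on $N_\infty\times W\times N_0$ such that, for all $a\in V$ and $l,m\in\mathbb Z$,
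$$\sum_{i\ge0}(-1)^i\binom li\Big[\Phi\big(p\,a(m+l-i),w,q\big)-(-1)^l\,\Phi\big(p,w,a(m+i)q\big)\Big]=\sum_{i\ge0}\binom mi\Phi\big(p,a(l+i)w,q\big).\tag{4}$$
For $l=0$ this reads
$$\Phi(p\,a(m),w,q)-\Phi(p,w,a(m)q)=\sum_{i\ge0}\binom mi\Phi(p,a(i)w,q).\tag{5}$$

The space $\mathcal I(N_\infty,N_0)$ is identified with $I\binom{N_\infty'}{W\ N_0}$ by the usual rule
$$\langle p,\mathcal Y(w,\xi)q\rangle=\Phi(p,w,q)\,\xi^{\operatorname{wt}p-\operatorname{wt}w-\operatorname{wt}q}.\tag{6}$$
Indeed, the Jacobi identity for $\mathcal Y$ is (4), with $\Phi(p,w,q)$ replaced by $\langle p,\mathcal Y(w,\xi)q\rangle$ and with factors $\xi^i,\xi^{l-i},\xi^{m-i}$ inserted in the three terms. It implies
$$[L(0),\mathcal Y(w,\xi)]=\mathcal Y(L(0)w,\xi)+\xi\,\mathcal Y(L(-1)w,\xi).$$
Given this, the $L(-1)$-derivative property holds exactly when $\mathcal Y$ has the form (6). For $\mathcal Y$ of that form, all terms of the Jacobi identity carry the same power of $\xi$, so the identity is equivalent to (4). Lower truncation is automatic because the degrees of $N_\infty$ are nonnegative.

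### The space $\mathcal B$

The space $\mathcal B$ consists of the trilinear forms $f$ on $U_\infty\times W\times U_0$ with
$$f(v,a\circ w,u)=0,\qquad f(v,a*w,u)=f(v\,o(a),w,u),\qquad f(v,w*a,u)=f(v,w,o(a)u).\tag{7}$$
The extra relation of $B_h(W)$ follows from (7). This is because $\omega*w-w*\omega=(L(-1)+L(0))w$, while $o(\omega)$ acts as $h_3$ on $U_\infty$ and as $h_2$ on $U_0$.

In particular, $A(W)$ and $B_h(W)$ give the same space $\mathcal B$. This corrects a side claim in [Liu23] and does not affect the theorem.

### Cauchy's theorem

Contour integrals are counterclockwise and include the factor $1/2\pi\sqrt{-1}$. Let $0<\rho<|z|<R$, and let $G(y)$ be a rational function whose only possible pole in $\rho\le|y|\le R$ is $y=z$. Apply the residue theorem to $y^m(y-z)^lG(y)$ on this annulus and expand binomially:
$$\sum_{i\ge0}(-1)^i\binom li\Big[z^i\!\oint_{|y|=R}\!y^{m+l-i}G\,dy-(-1)^lz^{l-i}\!\oint_{|y|=\rho}\!y^{m+i}G\,dy\Big]=\sum_{i\ge0}\binom mi z^{m-i}\operatorname*{Res}_{y=z}\,(y-z)^{l+i}G.\tag{8}$$
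When $z$ and any other variables of $G$ run over circles that avoid the poles, the series converge uniformly and may be integrated term by term.

## 3. The rational functions

The first lemma restates (7). Its induction step is that of [Z, Lemma 2.1.2].

**Lemma 1.** *A trilinear form $f$ lies in $\mathcal B$ if and only if, for all $a,v,w,u$, the series*
$$P_a(x)=(1+x)^{\operatorname{wt}a}f(v,Y(a,x)w,u)$$
*is a polynomial in $x^{-1}$ with $P_a(\infty)=f(v\,o(a),w,u)$ and $P_a(-1)=f(v,w,o(a)u)$.*

*Proof.* Fix $v,w,u$, extend $P_a$ linearly in $a$, and write $P_a=\sum_jc_j(a)x^j$. The first condition in (7) says that $c_1=0$ on $V$. We have $P_{L(-1)a+L(0)a}=(1+x)\,\partial_xP_a$, that is,
$$c_j\big(L(-1)a+L(0)a\big)=(j+1)\,c_{j+1}(a)+j\,c_j(a).$$
Hence $c_1=0$ if and only if $c_j=0$ for all $j\ge1$. In that case
$$f(v,a*w,u)=c_0(a)=P_a(\infty),\qquad f(v,w*a,u)=\sum_{j\ge0}(-1)^jc_{-j}(a)=P_a(-1).\qquad\blacksquare$$

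From now on, $X$ denotes a list $(a_1,z_1)\cdots(a_s,z_s)$.

**Lemma 2.** *Let $f\in\mathcal B$. The right side of (1) is the Laurent expansion, in the region $1>|z_1-1|>\dots>|z_s-1|>0$, of a rational function $S_f(v,X,w,u)$. Its poles lie on $z_i=0$, $z_i=1$ and $z_i=z_j$. It has the following properties.*

*(i) $S_f$ is unchanged by permuting the pairs in $X$ or by inserting a pair $(\mathbf 1,z)$.*

*(ii) As a function of $z$, the product $z^{\operatorname{wt}a}S_f(v,(a,z)X,w,u)$ is regular at $\infty$ and at $0$. Its values there are $S_f(v\,o(a),X,w,u)$ and $S_f(v,X,w,o(a)u)$ respectively.*

*(iii) For every $l\in\mathbb Z$,*
$$\begin{aligned}\operatorname*{Res}_{y=1}\,(y-1)^l\,S_f(v,X(a,y),w,u)&=S_f(v,X,a(l)w,u),\\ \operatorname*{Res}_{y=z}\,(y-z)^l\,S_f(v,X(a,y)(b,z),w,u)&=S_f(v,X(a(l)b,z),w,u).\end{aligned}$$

*Proof.* Put $x_i=z_i-1$, and let $\Sigma\in\mathbb C((x_1))\cdots((x_s))$ be the right side of (1). Choose $k\ge0$ such that $(x_i-x_j)^k[Y(a_i,x_i),Y(a_j,x_j)]=0$ on $W$ for all $i\neq j$. Set
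$$D=\prod_i(1+x_i)^{\operatorname{wt}a_i}\prod_{i<j}\big(x_i^{-1}-x_j^{-1}\big)^k,\qquad P=D\,\Sigma.$$
By locality, $P$ does not change when the vertex operators in $\Sigma$ are reordered. Placing $Y(a_i,x_i)$ first and using Lemma 1, we see that $P$ contains no positive power of $x_i$. Placing it last, we see that the powers of $x_i$ in $P$ are bounded below. Therefore
$$P\in\mathbb C[x_1^{-1},\dots,x_s^{-1}].$$

Define $S_f=P/D$. Its expansion in the stated region lies in the field $\mathbb C((x_1))\cdots((x_s))$ and gives $P$ when multiplied by $D$, so it equals $\Sigma$. Every ordering of the operators gives the same function $P/D$. Together with $Y(\mathbf 1,x)=1$, this proves (i).

For (ii), take $(a,z)=(a_1,z_1)$ and write $D=(1+x_1)^{\operatorname{wt}a_1}D_1$, so that $z_1^{\operatorname{wt}a_1}S_f=P/D_1$. The points $z_1=\infty,0$ correspond to $x_1^{-1}=0,-1$. Both $P$ and $D_1$ are polynomials in $x_1^{-1}$, and $D_1$ does not vanish at these two values. This gives regularity.

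To find the values, use $P=D_1\cdot(1+x_1)^{\operatorname{wt}a_1}\Sigma$. Each coefficient of $(1+x_1)^{\operatorname{wt}a_1}\Sigma$ with respect to $x_2,\dots,x_s$ is one of the polynomials of Lemma 1. We may therefore substitute $x_1^{-1}=0$ or $-1$, and Lemma 1 gives the stated values.

The first formula in (iii) extracts a coefficient of the last vertex operator in (1).

For the second, apply (8) with $m=0$ to $G=S_f(v,X(a,y)(b,z),w,u)$, in the coordinates $y-1$ and $z-1$, with
$$1>|x_1|>\dots>|x_s|>R>|z-1|>\rho.$$
Multiply by $(z-1)^n\prod_ix_i^{n_i}$ and integrate $z,z_1,\dots,z_s$ over circles centred at $1$. The right side of (8) becomes a Laurent coefficient of $\operatorname{Res}_{y=z}(y-z)^lG$. By (1) and (i), the left side becomes
$$f\big(v,\,a_1(n_1)\cdots a_s(n_s)\,E\,w,\,u\big),$$
where $E$ is the left side of (2) with $m=0$. Since $W$ is a module, $Ew=(a(l)b)(n)w$. So the two sides of the second formula have the same Laurent coefficients. $\blacksquare$

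## 4. Their Laurent coefficients

Let $T$ be the tensor algebra on $V\otimes\mathbb C[t,t^{-1}]$, and write $a(n)$ for $a\otimes t^n$. Put $F_0=T\otimes U_0$ and $F_\infty=U_\infty\otimes T$. For $f\in\mathcal B$ and words
$$p=v\,a_1(n_1)\cdots a_r(n_r)\in F_\infty,\qquad q=a_{r+1}(n_{r+1})\cdots a_s(n_s)\,u\in F_0,$$
define
$$\Phi_f(p,w,q)=\oint\!\cdots\!\oint S_f(v,X,w,u)\,z_1^{n_1}\cdots z_s^{n_s}\,dz_1\cdots dz_s.\tag{9}$$
The integral is over circles centred at $0$ with
$$|z_1|>\dots>|z_r|>1>|z_{r+1}|>\dots>|z_s|>0.$$
It is a Laurent coefficient of $S_f$ in this region, so it does not depend on the radii. It is linear in $f$ and defines a trilinear form on $F_\infty\times W\times F_0$. Put
$$R_0=\{q:\Phi_f(p,w,q)=0\text{ for all }f,p,w\},\qquad R_\infty=\{p:\Phi_f(p,w,q)=0\text{ for all }f,w,q\},$$
and let $Q_0=F_0/R_0$ and $Q_\infty=F_\infty/R_\infty$.

**Lemma 3.** *The spaces $Q_0$ and $Q_\infty$ are quotient modules of $\bar M(U_0)$ and $\bar M(U_\infty)$, and $\Phi_f\in\mathcal I(Q_\infty,Q_0)$.*

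*Proof.* We read off four identities from (9).

1. By (i), a letter $\mathbf 1(n)$ may be replaced by $\delta_{n,-1}$.
2. By (ii), applied to the innermost or the outermost circle, the relations (3) may be used next to $u$ or $v$.
3. Insert a pair $(a,y)$ in $S_f$, and apply (8) with $z=1$ on a thin annulus about the unit circle. Integrate over the other circles. By (i) and the first formula in (iii), the result is (4).
4. Insert $(a,y)(b,z)$, and apply (8) on a thin annulus that avoids the other circles and the unit circle. Multiply by $z^n$ and integrate over $z$ and the other circles. By (i) and the second formula in (iii), the identity (2) may be used at any position in $p$ or in $q$.

So far, the left sides of (2) and (4) are understood as convergent series of values of $\Phi_f$. For $l=0$ all sums are finite. In particular (5) holds, and it shows that $R_0$ and $R_\infty$ are $T$-submodules. Thus the modes act on $Q_0$ and $Q_\infty$, and they satisfy the vacuum axiom, the relations (3) and the commutator formula.

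Now commute $a(n)$ through a word and use (3). By induction on the length of the word, $a(n)q=0$ in $Q_0$ for $n\gg0$, and $p\,a(n)=0$ in $Q_\infty$ for $n\ll0$. Hence all sums in (2) and (4) are finite.

So $Q_0$ is a weak module, $Q_\infty$ is a right weak module, and $\Phi_f$ satisfies (4). By (b), the two modules are quotients of the generalized Verma modules. $\blacksquare$

**Proof of the theorem.** Consider the linear maps
$$\mathcal B\xrightarrow{\ f\mapsto\Phi_f\ }\mathcal I(Q_\infty,Q_0)\xrightarrow{\ \text{pull back}\ }\mathcal I\big(\bar M(U_\infty),\bar M(U_0)\big)\xrightarrow{\ \text{restrict}\ }\mathcal B.$$

*Restriction lands in $\mathcal B$.* In (4), take $p=v$ and $q=u$, and let $(m,l)$ be $(\operatorname{wt}a,-2)$, $(\operatorname{wt}a,-1)$ and $(\operatorname{wt}a-1,-1)$ in turn. By (3), these are the three conditions (7).

*Restriction is injective.* Suppose that $\Phi$ vanishes on $U_\infty\times W\times U_0$. We show that $\Phi(p,W,q)=0$ by induction on $\deg p+\deg q$. If $\deg q>0$, we may assume that $q=a(m)q_1$ with $\deg q_1<\deg q$. Then $a(m)$ lowers the degree of $p$, so (5) expresses $\Phi(p,w,q)$ through values of smaller total degree. The case $\deg p>0$ is symmetric.

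The pullback is injective because the quotient maps are surjective. The composite of the three maps is the identity, by the case $s=0$ of (1) and (9). Hence all three maps are isomorphisms. By (6), this is the theorem with $\bar M^2=Q_0$ and $\bar M^3=Q_\infty'$. These two equalities are verified in §5. $\blacksquare$

## 5. The quotients are those of Liu

Liu defines his radicals through a space $\mathrm{Cor}$ [Liu23, Definition 3.1]. Its elements are multilinear systems of rational functions $S(v,X(w,\xi)u)$ of $z_1,\dots,z_s,\xi$. Poles are allowed only where a variable vanishes or two variables meet. The axioms are as follows.

* **(L1)** Properties (i) and (iii) hold, with the point $1$ replaced by $\xi$. Moreover $S(v,(w,\xi)u)=f(v,w,u)\,\xi^{-\deg w}$ for some trilinear form $f$.
* **(L2)** Let $d=\operatorname{wt}a$. For $e=d$ and for $e=d-1$,
$$S(v,(a,z)X(w,\xi)u)=z^{-d}C_e+z^{-e}\sum_{\zeta\in\{z_1,\dots,z_s,\xi\}}\operatorname*{Res}_{y=\zeta}\frac{y^e\,S(v,(a,y)X(w,\xi)u)}{z-y},$$
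where $C_d=S(v\,o(a),X(w,\xi)u)$ and $C_{d-1}=S(v,X(w,\xi)\,o(a)u)$.
* **(L3)** Applying $L(-1)$ to $a_i$ or to $w$ differentiates $\xi^{-h}S$ with respect to $z_i$ or $\xi$ respectively.

Evaluating the residues in (L2) by (L1) gives Liu's two recursions. His kernels $F_{d,i}(z,\zeta)$ and $G_{d,i}(z,\zeta)$ are the Taylor coefficients of $z^{-e}y^e/(z-y)$ at $y=\zeta$. His remaining axiom, the Virasoro relation, is (L2) for $a=\omega$ and $e=1$, rewritten using (L1) and (L3).

The sum in (L2) is the sum of the principal parts of $z^eS$ at the points $\zeta$. So the two formulas are partial fraction expansions in $z$, and together they are equivalent to property (ii).

**Lemma 4.** *The space $\mathrm{Cor}$ consists exactly of the systems*
$$\hat S_f(v,X(w,\xi)u)=\xi^{-\deg w-\sum_i\operatorname{wt}a_i}\;S_f\big(v,(a_1,z_1/\xi)\cdots(a_s,z_s/\xi),w,u\big),\qquad f\in\mathcal B.$$

*Proof.* Properties (i)–(iii) are preserved by this rescaling, so $\hat S_f$ satisfies (L1) and (L2). Let $\mathcal Y_f$ be the intertwining operator corresponding to $\Phi_f$. By (6) and (9), the expansion of $\xi^{-h}\hat S_f$ in $|z_1|>\dots>|z_s|>|\xi|$ is
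$$\langle v,\,Y(a_1,z_1)\cdots Y(a_s,z_s)\,\mathcal Y_f(w,\xi)\,u\rangle.$$
This gives (L3).

Conversely, let $S\in\mathrm{Cor}$, with trilinear form $f$. By (L1), the Laurent expansion of $S(v,(a,z)(w,1)u)$ at $z=1$ is $f(v,Y(a,z-1)w,u)$. By (ii), the product of this function with $z^{\operatorname{wt}a}$ has no pole on the Riemann sphere except $z=1$. It is therefore a polynomial in $(z-1)^{-1}$, and its values at $\infty$ and $0$ are those required in Lemma 1. Thus $f\in\mathcal B$. Finally, (L1) and (L2) determine $S$ from $f$ by induction on $s$, so $S=\hat S_f$. $\blacksquare$

In [Liu23, §3.2], each $S\in\mathrm{Cor}$ is extended from $u\in U_0$ to $q\in F_0$ by integrating over nested circles near $0$, as in (9). The module $\bar M^2$ is the quotient of $F_0$ by the radical
$$\{q:\ S(v,X(w,\xi)q)=0\text{ for all }S,v,X,w\}.$$
Liu first imposes the relations $(L(-1)a)(n)=-n\,a(n-1)$ on $F_0$. This makes no difference, since they hold in $Q_0$.

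By Lemma 4, we may take $S=\hat S_f$. For a word $q$, the function $\hat S_f(v,X(w,\xi)q)$ is homogeneous of degree $-\deg w-\sum_i\operatorname{wt}a_i-\deg q$, so Liu's radical is graded. The space $R_0$ is also graded, because $L(0)$ separates the degrees in $Q_0$. We may therefore take $q$ homogeneous and set $\xi=1$. The Laurent coefficients of $\hat S_f(v,X(w,1)q)$ in $|z_1|>\dots>|z_s|>1$ are the numbers
$$\Phi_f\big(v\,a_1(n_1)\cdots a_s(n_s),\,w,\,q\big).$$
Hence Liu's radical is $R_0$, and $\bar M^2=Q_0$.

Liu then extends $S$ from $v\in U_\infty$ to words by integrating over nested circles near $\infty$, with each letter $a(n)$ inserted as $a'(n)$. By (a), this identifies his space of words with $F_\infty$. His second radical is
$$\{p:\ S(p,X(w,\xi)q)=0\text{ for all }S,X,w,q\}.$$
It and $R_\infty$ are graded for the same reasons as before. At $\xi=1$, the Laurent coefficients of $\hat S_f(p,X(w,\xi)q)$ in $1>|z_1|>\dots>|z_s|>0$ are the numbers $\Phi_f(p,w,a_1(n_1)\cdots a_s(n_s)q)$. So this radical is $R_\infty$, and $\bar M^3=Q_\infty'$. This completes the proof of the theorem as stated in [Liu23].

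## References

[DLM] C. Dong, H. Li, G. Mason, *Twisted representations of vertex operator algebras*, Math. Ann. 310 (1998), 571–600.

[FHL] I. Frenkel, Y.-Z. Huang, J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993), no. 494.

[FZ] I. Frenkel, Yongchang Zhu, *Vertex operator algebras associated to representations of affine and Virasoro algebras*, Duke Math. J. 66 (1992), 123–168.

[GLZ1] X. Gao, J. Liu, Yiyi Zhu, *Twisted restricted conformal blocks of vertex operator algebras I: $g$-twisted correlation functions and fusion rules*, arXiv:2312.16278.

[GLZ2] X. Gao, J. Liu, Yiyi Zhu, *Twisted restricted conformal blocks of vertex operator algebras II: twisted restricted conformal blocks on totally ramified orbicurves*, arXiv:2403.00545.

[GZ] B. Gui, H. Zhang, *Analytic conformal blocks of $C_2$-cofinite vertex operator algebras I: propagation and dual fusion products*, arXiv:2305.10180.

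[Li99] H. Li, *Determining fusion rules by $A(V)$-modules and bimodules*, J. Algebra 212 (1999), 515–556.

[Li01] H. Li, *The regular representation, Zhu's $A(V)$-theory, and induced modules*, J. Algebra 238 (2001), 159–193; arXiv:math/9909007.

[Li02] H. Li, *Regular representations of vertex operator algebras*, Commun. Contemp. Math. 4 (2002), 639–683; arXiv:math/9908108.

[Liu23] J. Liu, *A proof of the fusion rules theorem*, Comm. Math. Phys. 401 (2023); arXiv:2009.14622.

[Liu24] J. Liu, *One-point restricted conformal blocks and the fusion tensor product*, arXiv:2411.06313.

[Z] Yongchang Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996), 237–302.
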